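\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\reminder}[2]{\medskip\noindent\textbf{Reminder of Theorem~\ref{#1}.}~\emph{#2}\medskip}
\newcommand{\eps}{\varepsilon}

\title{How to Morph Planar Graph Drawings on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two topologically equivalent straight-line planar drawings of an $n$-vertex graph on an $N\times N$ grid are joined by a planarity-preserving morph of $O(n)$ linear steps whose intermediate drawings lie on an $N^{O(1)}\times N^{O(1)}$ grid. The graph may be any planar graph. Each step moves vertices only horizontally or only vertically, the resolution is polynomial at all times, and the morph can be computed in $O(n^2)$ time on a word RAM. This solves an open problem of Alamdari et al. The number of steps, the number of bits per coordinate, and the time to list the drawings are all optimal up to constant factors.
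\end{abstract}

\section{Introduction}

A morph turns one drawing of a graph into another by moving the vertices continuously. We consider straight-line planar drawings, and require the drawing to stay straight-line and planar during the motion. The two drawings must then be \emph{topologically equivalent}: they have the same rotation system, the same outer face, and the same nesting of components.

Cairns~\cite{Cairns} proved that this condition suffices for triangulations, and Thomassen~\cite{Thomassen} proved it for all planar graphs. Floater and Gotsman~\cite{FG} obtained morphs by interpolating the weights in a Tutte drawing~\cite{Tutte}. Alamdari et al.~\cite{Alamdari} showed that $O(n)$ \emph{linear steps} suffice, where in a linear step each vertex has constant velocity, and that $\Omega(n)$ steps are sometimes necessary. Their algorithm takes $O(n^3)$ time on a real RAM. Kleist et al.~\cite{Kleist} reduced the time to $O(n^{1+\omega/2})$, where $\omega$ is the matrix multiplication exponent. Klemz~\cite{Klemz} reduced it to $O(n^2\log n)$, and to $O(n^2)$ for $2$-connected graphs. Erickson and Lin~\cite{EL} gave a much simpler algorithm for $3$-connected graphs, which changes the weights one edge at a time.

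None of these algorithms guarantees that vertices stay polynomially far apart. Alamdari et al.\ asked for a morph with polynomially many steps and logarithmically many bits per coordinate; versions of the question appear in~\cite{Angelini,Kleist,DF}. Such morphs were known for trees~\cite{Trees}, and for weighted Schnyder drawings of triangulations, with $O(n^2)$ steps~\cite{Schnyder}. Biedl, Lubiw and Spalding-Jamieson~\cite{BLS} kept connected graphs on an $O(n)\times O(n)$ grid by letting edges bend. For arbitrary straight-line triangulations, Di Battista and Frati~\cite{DF} obtained morphs of resolution $(r/n)^{O(n)}$ from drawings of resolution $r$. They also showed that the Floater--Gotsman method can make an exponential loss unavoidable.

\subsection{Main Result}

The \emph{key drawings} of a morph are those at which a step begins or ends. The \emph{clearance} of a drawing is the least distance from a vertex to another vertex or to a non-incident edge. The \emph{resolution} is the clearance divided by the diameter.

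\begin{theorem}\label{th:main}
There is a constant $c$ with the following property. Let $\Gamma_0$ and $\Gamma_1$ be topologically equivalent straight-line planar drawings of an $n$-vertex graph $G$, with vertices in $\{0,\dots,N\}^2$, where $N\ge2$. Then there is a planarity-preserving morph from $\Gamma_0$ to $\Gamma_1$, made of $O(n)$ horizontal and vertical linear steps, whose key drawings have their vertices in $\{0,\dots,N^c\}^2$ and whose clearance is at least $N^{-c}$ at all times. The key drawings can be computed in $O(n^2)$ time on a word RAM with $\Theta(\log N)$-bit words.
\end{theorem}

The lower bound of~\cite{Alamdari} uses a straight path and a triangular spiral, and one affine map places both on an $O(n)\times O(n)$ grid. So the number of steps in Theorem~\ref{th:main} is optimal, and so is the running time if all key drawings are to be listed. For real coordinates we obtain the following answer to the question in~\cite{Angelini,DF}.

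\begin{cor}\label{cor:res}
Two topologically equivalent straight-line planar drawings of an $n$-vertex graph, each of resolution at least $r$, are joined by a planarity-preserving morph of $O(n)$ linear steps whose resolution is $(r/2)^{O(1)}$ at all times.
\end{cor}

The difficulty is that a loss of even a constant factor per step is too much. We therefore define every key drawing directly from the input, and estimate it directly against the input.

Consider a triangulation. We fix weights that express each inner vertex of the input drawing as an average of its neighbors, and we peel off the vertices one at a time from the outside. The peeled part is drawn by an explicit formula that does not depend on the input drawing. The remaining part has its boundary on a parabola, and its interior is drawn with the \emph{original} weights. Once everything has been peeled, the drawing depends only on the graph, so any two drawings can be joined through it.

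The central observation is that the remaining part has no tiny faces. Its drawing satisfies the same averaging equations as the input drawing, and so does the \emph{mirror image} of the input drawing. By Floater's theorem we can add or subtract a small multiple of the mirror image without flipping any face. The parallelogram law then bounds the area of each face below by a polynomial fraction of its original area.

Section~\ref{sec:def} contains definitions, and Section~\ref{sec:overview} splits the algorithm into parts. These parts are proved in Sections~\ref{sec:common}--\ref{sec:grid}. Section~\ref{sec:time} establishes the running time, and Section~\ref{sec:end} lists open problems.

\section{Definitions and Preliminaries}\label{sec:def}

A \emph{placement} $q=(x,y)$ assigns a point of the plane to every vertex. It is a \emph{drawing} if the resulting straight-line drawing is planar; a drawing of a plane graph must also have the prescribed embedding. A \emph{step} from $q$ to $q'$ is the family $(1-t)q+tq'$, $0\le t\le1$. It is \emph{unidirectional} if all vectors $q'(v)-q(v)$ are parallel. A \emph{morph} is a sequence of steps in which every placement is a drawing.

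We write $[a,b,c]=\det(b-a,c-a)$ for twice the signed area of a triangle. For an inner face $f$ with counterclockwise vertices $u,v,w$, let $A_f(q)=[q(u),q(v),q(w)]$. This is a quadratic form in $q$ that is bilinear in $x$ and $y$. During a unidirectional step it is an affine function of time.

\smallskip\noindent{\bf Sizes.}
A number is \emph{moderate} if its absolute value is at most $N^{O(1)}$, and \emph{substantial} if it is at least $N^{-O(1)}$. The exponents are always absolute constants. Since $n\le(N+1)^2$, polynomials in $n$ are moderate. A drawing is \emph{short} if its coordinates are moderate multiples of $1/M$, for a single moderate integer $M$. A short drawing has substantial clearance. A morph is \emph{tame} if at all times the coordinates are moderate and the clearance is substantial.

\begin{lemma}\label{lem:basic}
(a) If each vertex of a drawing of clearance $\delta$ is moved by at most $\delta/4$, the result is an equivalent drawing of clearance at least $\delta/2$.

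(b) Consider a unidirectional step between two placements of a maximal plane graph. If both have moderate coordinates, and in both $A_f$ is substantial for every inner face $f$, then the step is a tame morph.
\end{lemma}
\begin{proof}
(a) Move the vertices along straight lines. The distances that define the clearance change by at most $\delta/2$, and planarity cannot fail before one of them vanishes.

(b) All $A_f$ are substantial throughout the step. They sum to twice the area of the outer triangle, which is therefore non-degenerate. A simplicial map that preserves all orientations and is injective on the boundary is injective~\cite{Lipman}, so we always have a drawing. A segment from a vertex $u$ to another vertex or to a non-incident edge starts in an inner face at $u$ and must reach the opposite side of that face. Hence the clearance is at least the smallest altitude of an inner face.
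\end{proof}

Let $\Delta$ be the triangle with vertices $(0,0),(1,0),(0,1)$, in this order. Whenever we move a triangle, the points inside it keep their barycentric coordinates. As noted in~\cite{Alamdari}, this extends a unidirectional step of the triangle to a unidirectional step of its contents.

\begin{lemma}\label{lem:affine}
A counterclockwise labelled triangle with moderate coordinates and substantial area can be taken to $\Delta$ by a tame morph of $O(1)$ unidirectional steps. If its first vertex is the origin and it lies in $[-1,1]^2$, it stays in that square.
\end{lemma}
\begin{proof}
Translate the first vertex to the origin. Let $r_1,r_2$ be the rows of the matrix whose columns are the other two vertices. Changing one row is a horizontal or vertical step. Replace $r_1$ by the vector $e\in\{(\pm1,0),(0,\pm1)\}$ that maximizes $\det(e,r_2)$. The maximum is $\|r_2\|_\infty$, which is substantial. Next replace $r_2$ by $e^\perp$, the counterclockwise quarter turn of $e$. The steps
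\[
(e,e^\perp)\to(e+e^\perp,e^\perp)\to(e+e^\perp,-e)\to(e^\perp,-e)
\]
keep the determinant equal to $1$, and at most three such rounds reach the identity matrix.
\end{proof}

\smallskip\noindent{\bf Harmonic Placements.}
Suppose that a function is prescribed at some vertices, and that its value at each other vertex must be a given convex combination of other values. Suppose also that from every vertex one can reach a prescribed vertex along positive coefficients. Then there is exactly one solution, and its values are convex combinations of the prescribed ones. We call this standard fact the \emph{maximum principle}. We also use Floater's extension of Tutte's theorem.

\begin{theorem}[Floater~\cite{Floater}]\label{th:floater}
Let $D$ be a $2$-connected plane graph with triangular inner faces. Suppose that a placement $q$ maps the outer cycle to a strictly convex polygon with the correct orientation, and maps every inner vertex to a convex combination of its neighbors with positive coefficients. Then $q$ is a drawing of $D$. In particular, $A_f(q)>0$ for all inner faces $f$.
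\end{theorem}

\begin{lemma}\label{lem:weights}
Given a short drawing $p$ of a maximal plane graph, we can find in linear time substantial weights $\lambda_{uw}$, for each inner vertex $u$ and each neighbor $w$ of $u$, such that $\sum_w\lambda_{uw}=1$ and $p(u)=\sum_w\lambda_{uw}p(w)$.
\end{lemma}
\begin{proof}
The vector $-\sum_w(p(w)-p(u))$ lies in the cone spanned by two consecutive edges $uw'$ and $uw''$. Its coefficients $\alpha',\alpha''\ge0$ are moderate by Cramer's rule. Give $w'$ and $w''$ the weights $1+\alpha'$ and $1+\alpha''$, give the other neighbors weight $1$, and normalize.
\end{proof}

Once $p$ and these weights are fixed, a function $h$ is \emph{harmonic} at $u$ if $h(u)=\sum_w\lambda_{uw}h(w)$.

\smallskip\noindent{\bf Canonical Orderings.}
Let $T$ be a maximal plane graph with $n$ vertices and counterclockwise outer vertices $v_1,v_2,v_n$. It has a \emph{canonical ordering} $v_1,\dots,v_n$ with the following properties~\cite{FPP}. For $k\ge3$, the graph $T_k$ induced by $v_1,\dots,v_k$ consists of a cycle $C_k$ through the edge $v_1v_2$ and everything inside it. Let $P_k$ be the path $C_k-v_1v_2$, directed from $v_1$ to $v_2$. For $k\ge4$, the neighbors of $v_k$ in $T_{k-1}$ form a subpath $u_1,\dots,u_d$ of $P_{k-1}$ with $d\ge2$, which we call the \emph{fan} of $v_k$. The path $P_k$ is obtained by replacing $u_2,\dots,u_{d-1}$ with $v_k$.

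Start with the list $(v_1,v_3,v_2)$. For $k=4,\dots,n$, insert $v_k$ immediately after the first vertex of its fan. Let $X(w)\in\{0,\dots,n-1\}$ be the final position of $w$. By induction, $X$ increases along every $P_k$, and
\begin{equation}\label{eq:order}
X(u_1)<X(v_k)<X(u_2)<\dots<X(u_d).
\end{equation}

\section{Overview of the Algorithm}\label{sec:overview}

Fix a short drawing $p$ of a maximal plane graph $T$, its weights, and a canonical ordering. Let $B_k$ be the placement of $T_k$ that puts each $w\in C_k$ at $(X(w),-X(w)^2)$ and is harmonic at the inner vertices of $T_k$.

Our basic task is to pass from $B_k$ to $B_{k-1}$. In $B_k$ the fan of $v_k$ may be far from convex, and we must bring it into convex position while keeping all faces large. We call this \emph{Fan Convexification}, and solve it in Section~\ref{sec:fan}.

\def\fanthm{Let $4\le k\le n$, and let the fan of $v_k$ have $d$ vertices. There are placements $B_k=Q_2,Q_3,\dots,Q_d$ of $T_k$ that agree on $C_k$, have moderate coordinates, and give every inner face substantial area. Each step from $Q_j$ to $Q_{j+1}$ is unidirectional, and $Q_d$ has the same $x$-coordinates as $B_{k-1}$ on $T_{k-1}$.}
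\begin{theorem}\label{th:fan}\fanthm\end{theorem}

In Section~\ref{sec:tri} we add the peeled vertices to these placements, and obtain the result for triangulations.

\def\trithm{Any two short drawings of an $n$-vertex maximal plane graph are joined by a tame morph of $O(n)$ unidirectional steps.}
\begin{theorem}\label{th:tri}\trithm\end{theorem}

Like Alamdari et al., we handle general graphs by morphing until both drawings accept the same triangulation. They add one edge at a time, which would let losses accumulate. In Section~\ref{sec:common} we use Theorem~\ref{th:tri} just once for each drawing.

\def\commonthm{Let $G,\Gamma_0,\Gamma_1$ be as in Theorem~\ref{th:main}. There are short drawings $p_0,p_1$ of one maximal plane graph $T\supseteq G$ with $O(n)$ vertices such that, for $i=0,1$, a tame morph of $O(n)$ unidirectional steps takes $\Gamma_i$ to the restriction of $p_i$ to $G$.}
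\begin{theorem}\label{th:common}\commonthm\end{theorem}

The exact coordinates in these morphs may need many bits. We round only once, at the end, using the following result from Section~\ref{sec:grid}.

\def\gridthm{A tame morph of $m\ge1$ unidirectional steps between two drawings on the grid $\{0,\dots,N\}^2$ can be converted to a tame morph of at most $3m+4$ horizontal and vertical steps whose key drawings have non-negative integer coordinates. The conversion takes $O(mn)$ time, and needs the original key drawings only to a precision of $N^{-O(1)}$.}
\begin{theorem}\label{th:grid}\gridthm\end{theorem}

To prove Theorem~\ref{th:main}, go from $\Gamma_0$ to $p_0$ by Theorem~\ref{th:common}, then to $p_1$ by Theorem~\ref{th:tri}, and then to $\Gamma_1$ by Theorem~\ref{th:common} in reverse. Restrict this morph to $G$ and apply Theorem~\ref{th:grid}. The time bound is proved in Section~\ref{sec:time}.

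For Corollary~\ref{cor:res}, scale and translate each drawing so that it has clearance $4$ and lies in $[0,4/r]^2$. This is one linear step, during which the resolution is constant. In a second step move each vertex to a nearest integer point, using Lemma~\ref{lem:basic}(a). Then apply Theorem~\ref{th:main} with $N=\lceil4/r\rceil$.

\section{Morphing to a Common Triangulation}\label{sec:common}

\reminder{th:common}{\commonthm}

We need one more known result. The algorithm cited here starts from a Schnyder drawing, for which the outer face may be chosen freely.

\begin{theorem}[B\'ar\'any and Rote~\cite{BR}]\label{th:BR}
Every $3$-connected plane graph with $n$ vertices has a drawing on an $O(n^2)\times O(n^2)$ grid in which all faces are strictly convex. It can be found in linear time.
\end{theorem}

In Part A we triangulate each component in the same way in both drawings, and separate the components by triangles. In Part B we rearrange these triangles. All combinatorial choices are made identically in the two drawings unless we say otherwise. We first attach a short pendant edge to every isolated vertex, so that every facial walk of every component has at least two corners.

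\medskip\noindent{\bf Part A.}
Work in $\Gamma_i$, and do the following for every facial walk $W$ of every component. At a corner of $W$ with vertex $v$, the directions pointing into the corner form an arc of the square $\{z:\|z\|_\infty=1\}$. Let $d_1,d_2,d_3$ cut this arc into four parts of equal length. Each part spans an angle smaller than $\pi$. For $h=1,2,3$, let the \emph{ring} $R_h$ be the closed polygon through all points $v+h\eps d_j$, in their order along $W$. Each ring has at least six vertices. Add the \emph{spokes} joining $v+(h-1)\eps d_j$ to $v+h\eps d_j$.

For small $\eps>0$, the spokes divide the three bands between $W,R_1,R_2,R_3$ into triangles and convex quadrilaterals. Each cell lies close to a vertex or an edge of $G$. At that vertex, or at both ends of that edge, it lies within one of the angles just defined. Thus the cells do not overlap, and we have a planar drawing. Planarity depends only on the signs of orientation determinants and coordinate differences. These are polynomials of degree at most two in $\eps$ with $O(\log N)$-bit rational coefficients, and a non-zero polynomial of this kind has only substantial positive roots. So we may take $\eps$ to be a fixed negative power of $N$.

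Mark the first, third and fifth vertices of $R_1$. In the middle band, delete all spokes except the three at marked vertices. This leaves three \emph{special} faces. In the other two bands, add a diagonal to each quadrilateral. Finally, enclose the whole drawing in a triangle $Z_0$, and triangulate the part of its interior that lies outside all bands. Only this last triangulation depends on $i$. Call the resulting plane graph $S_i$.

We claim that $S_i$ is $3$-connected. All its faces are bounded by cycles, so by a standard criterion~\cite{MT} it suffices to show that two faces sharing two vertices also share the edge between them. Every non-triangular face is special. The boundary of a special face has no chord, because $R_1$ and $R_2$ have no chords and are joined only by three spokes. So the criterion holds when one of the two faces is a triangle. Two special faces are disjoint or meet in exactly one spoke. This proves the claim.

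Let $\Sigma_i$ be the drawing of $S_i$ from Theorem~\ref{th:BR}. In our present drawing, triangulate the special faces in any way. All coordinates are $O(\log N)$-bit rationals, so the clearance is substantial. By Lemma~\ref{lem:basic}(a) we can round the added vertices to make the drawing short. The faces of $\Sigma_i$ are strictly convex, so the same diagonals can be added to $\Sigma_i$. Theorem~\ref{th:tri} now takes us to $\Sigma_i$, where we discard these diagonals.

In each special face of $\Sigma_i$, join the two marked vertices by a chord. The three chords for $W$ form a triangle $Z_W$ that separates $R_2$ from the component containing $W$. Between each chord and the corresponding arc of $R_1$ there is a strictly convex polygon, which we triangulate by a fixed rule. Delete the vertices of all rings $R_2$ and $R_3$.

We are left with an integer drawing $\Sigma_i'$ of moderate size, of a plane graph that \emph{does not depend on $i$}. Its components are $Z_0$ and, for each component $K$ of $G$, a maximal plane graph $K^+\supseteq K$. The outer triangle of $K^+$ is $Z_W$ for the outer walk $W$ of $K$. For every other walk $W$ of $K$, the triangle $Z_W$ is an inner face of $K^+$ and contains all components nested in the corresponding face of $K$.

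\medskip\noindent{\bf Part B.}
Call $Z_0$, and each $Z_W$ for an inner walk $W$, a \emph{room}. Label the vertices of $Z_0$ and of every $Z_W$ counterclockwise; this identifies each of them affinely with $\Delta$. The \emph{layout} of a room is the position, in these coordinates, of the outer triangles of the components nested directly in it. Starting from $\Sigma_0'$, we give the rooms their layouts from $\Sigma_1'$, one room at a time. As in~\cite{Alamdari}, we shrink the components so that they can pass each other.

Consider a room with $m\ge1$ triangles. In both layouts, all coordinates are multiples of $1/D$ for one moderate integer $D$, and all triangles lie in the interior of $\Delta$. Put $\sigma=1/(4mD)$ and $\theta=\sigma/8$. It suffices to take either layout to the one whose $j$th triangle is $(j\sigma,j\sigma)+\theta\Delta$. Let $a_j$ be the first vertex of the $j$th triangle.
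\begin{enumerate}
\item Shrink each triangle toward $a_j$ by the factor $\theta$, sliding one vertex at a time along its edge to $a_j$. The triangle stays inside its old position.
\item By Lemma~\ref{lem:affine}, turn each triangle into $a_j+\theta\Delta$ within the square $a_j+[-\theta,\theta]^2$.
\item Translate all triangles together in three steps: move $a_j$ right by $j\sigma$, then down to height $j\sigma$, then left to abscissa $j\sigma$.
\end{enumerate}
During the first translation the points $a_j$ stay at least $3/(4D)$ apart in the maximum norm. During the second their abscissas differ by at least $\sigma$, and during the third their heights do. They always satisfy $x,y\ge\sigma$ and $x+y\le1-3\sigma$. So the morph of the layout is tame. It has $O(m)$ unidirectional steps, which sums to $O(n)$ over all rooms.

We must check that deep nesting does no harm. At any moment, the drawing is a union of \emph{pieces}: the graphs $K^+$ and the layouts of the rooms. In the coordinates of its own outer triangle, each piece has substantial clearance. The area of that outer triangle is the area of $Z_0$ times a product of area ratios, one for each pair of consecutive triangles in the chain that encloses it. At most one ratio belongs to the room being rearranged, and it is substantial. Each other ratio is the same as in $\Sigma_0'$ or the same as in $\Sigma_1'$. All ratios are at most $1$. Hence the product of those taken from $\Sigma_i'$ is at least the product along the entire chain in $\Sigma_i'$. That product is a ratio of two triangle areas in $\Sigma_i'$, so it is substantial.

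Each piece is therefore placed inside $Z_0$ by an affine map with moderate entries and substantial determinant, and retains substantial clearance. The clearance of the whole drawing is attained on the boundary of one face, and each face belongs to one piece. So the whole morph is tame.

Finally, triangulate the rooms of $\Sigma_1'$ to obtain $T$ and $p_1$. The drawing we have reached from $\Sigma_0'$ has the same layouts, so the same edges make it a drawing of $T$ with substantial face areas. Round first its $x$-coordinates and then its $y$-coordinates to a sufficiently fine grid. By Lemma~\ref{lem:basic}(a), these two steps form a tame morph to a short drawing $p_0$. This proves Theorem~\ref{th:common}.\qed

\section{Morphing a Triangulation to a Canonical Drawing}\label{sec:tri}

\reminder{th:tri}{\trithm}

We first draw the peeled part with $P_k$ flattened onto a line. The construction is a simple variant of incremental grid drawing~\cite{FPP}; see~\cite{CEGL} for polynomial-area drawings with a prescribed boundary in general.

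\begin{lemma}\label{lem:top}
For $3\le k\le n$ there is a function $Y_k\colon V(T)\to\{0,\dots,n^2\}$ that vanishes on $T_k$ and satisfies $A_f(X,Y_k)\ge1$ for every inner face $f$ of $T$ outside $C_k$.
\end{lemma}
\begin{proof}
For $i=k+1,\dots,n$, with $u_1,\dots,u_d$ the fan of $v_i$, set
\[
Y_k(v_i)=Y_k(u_d)+(i-k)\bigl(X(u_d)-X(v_i)\bigr).
\]
By induction, $0\le Y_k(v_i)\le(i-k)(n-1-X(v_i))$.

We show that $Y_k+(i-k)X$ is non-decreasing along $P_i$. This is clear for $i=k$. If it holds for $i-1$, then $h=Y_k+(i-k)X$ is strictly increasing along $P_{i-1}$. Since $h(v_i)=h(u_d)$, it holds for $i$.

Now consider a face $u_au_{a+1}v_i$ in the sheared placement $(X,h)$. The line through $u_a$ and $u_{a+1}$ has positive slope. The vertex $v_i$ is at least as high as $u_{a+1}$, and by~\eqref{eq:order} it is strictly to the left of $u_{a+1}$. So it lies strictly above the line. Thus $A_f(X,Y_k)=A_f(X,h)$ is a positive integer.
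\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tri}]
Fix a canonical ordering, and let $p$ be one of the two drawings. If a placement $q$ of $T_k$ agrees with $B_k$ on $C_k$, extend it to a placement $\widehat q$ of $T$ by putting each $w\notin T_k$ at
\[
\bigl(X(w),\ n^3Y_k(w)-X(w)^2\bigr).
\]
The same formula holds on $C_k$. A face $f$ outside $C_k$ has no vertex inside $C_k$, so
\[
A_f(\widehat q\,)=n^3A_f(X,Y_k)-A_f(X,X^2)\ge1,
\]
because the Vandermonde determinant $A_f(X,X^2)$ is an integer of absolute value less than $n^3$.

Both $p$ and $B_n$ are harmonic at all inner vertices, so $B_n$ is an affine image of $p$. Two applications of Lemma~\ref{lem:affine} take $p$ to $B_n$. Then, for $k=n,\dots,4$, use Theorem~\ref{th:fan} to follow the sequence
\[
\widehat B_k=\widehat Q_2,\ \widehat Q_3,\ \dots,\ \widehat Q_d,\ \widehat B_{k-1}.
\]
The last step is vertical. The others are unidirectional and move only vertices inside $C_k$. All these placements have moderate coordinates and substantial face areas, so the morph is tame by Lemma~\ref{lem:basic}(b). The fans for $k\ge4$ have $3n-9$ vertices in total, so these sequences have $2n-6$ steps.

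The final drawing $\widehat B_3$ does not depend on $p$. We morph the first drawing to it, and continue with the reverse of the morph for the second drawing.
\end{proof}

\section{Fan Convexification}\label{sec:fan}

\reminder{th:fan}{\fanthm}

We begin with the area estimate on which the algorithm rests. Call a vertex \emph{braced} if it lies inside a triangle formed by three of its neighbors, and divides it into three triangles of substantial area.

\begin{lemma}\label{lem:mirror}
Let $q$ be a placement of $T_k$ with moderate coordinates that agrees with $B_k$ on $C_k$. Suppose that each inner vertex of $T_k$ is harmonic or braced in $q$. Then $A_f(q)$ is substantial for every inner face $f$ of $T_k$.
\end{lemma}
\begin{proof}
Let $\bar p$ be the reflection of the input drawing $p$ in the $x$-axis. It is harmonic at all inner vertices, and $A_f(\bar p)=-A_f(p)$.

Any three vertices of $C_k$ are integer points on a parabola, so their determinant has absolute value at least $1$. Since $q$ and $\bar p$ have moderate coordinates, there is a substantial $\eps$ such that adding $\pm\eps\bar p$ to $q$ changes the orientation of no such triple, and of none of the three triangles at a braced vertex.

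In both placements $q\pm\eps\bar p$, the cycle $C_k$ is then strictly convex and correctly oriented. Harmonic vertices remain harmonic. Braced vertices remain in the interior of the convex hull of their neighbors, so they are convex combinations of all their neighbors with positive coefficients. Theorem~\ref{th:floater} applies to both placements. As $A_f$ is a quadratic form,
\[
0<A_f(q+\eps\bar p)+A_f(q-\eps\bar p)=2A_f(q)-2\eps^2A_f(p).
\]
Hence $A_f(q)>\eps^2A_f(p)$, which is substantial because $p$ is short.
\end{proof}

In particular, all face areas of $B_k$ are substantial. We now prove Theorem~\ref{th:fan}. Write $v=v_k$, let $u_1,\dots,u_d$ be its fan, and put $t_a=X(u_a)$.

\medskip\noindent{\bf The target shape.}
Let $\kappa=1/(4n^2)$ and
\[
\beta(t)=-t^2-(1-\kappa)(t-t_1)(t_d-t).
\]
This parabola has leading coefficient $-\kappa$. Define $\tau(u_a)=(t_a,\beta(t_a))$ and $\tau(v)=B_k(v)$. Then $\tau$ agrees with $B_k$ on $u_1$, $u_d$ and $v$. With $t=X(v)$, the height of $\tau(v)$ above the line through $\tau(u_a)$ and $\tau(u_{a+1})$ is
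\[
(1-\kappa)(t-t_1)(t_d-t)-\kappa(t-t_a)(t-t_{a+1})\ \ge\ 1-\kappa-\kappa n^2\ >\ 0.
\]
For $1<a<d$, strict concavity also puts $\tau(u_a)$ above the segment joining its two neighbors in the fan. So $u_a$ lies in the interior of the triangle $u_{a-1}u_{a+1}v$. All determinants of points of $\tau$ are integer multiples of $\kappa$, and therefore $u_a$ is braced in $\tau$.

We say that $u_a$ is \emph{tied} in a placement if it is the same convex combination of $u_{a-1}$, $u_{a+1}$ and $v$ as in $\tau$. Solving these equations expresses each $\tau(u_a)$, $1<a<d$, as a convex combination of $\tau(u_1),\tau(u_d),\tau(v)$ with positive coefficients. Thus $[\tau(u_1),\tau(u_j),\tau(v)]\ge\kappa$ for $2\le j\le d$.

\medskip\noindent{\bf The steps.}
For $2\le j\le d$, let $Q_j$ be the placement that agrees with $B_k$ on $C_k$, in which $u_2,\dots,u_{j-1}$ are tied and all other inner vertices are harmonic. By the maximum principle it exists, is unique, and lies in the convex hull of $B_k(C_k)$. Clearly $Q_2=B_k$.

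The equations for $Q_j$ and $Q_{j+1}$ differ only at $u_j$. Choose a non-zero linear functional that vanishes on $Q_{j+1}(u_j)-Q_j(u_j)$. Applied to $Q_{j+1}-Q_j$, it gives a function that vanishes on $C_k\cup\{u_j\}$ and satisfies the common averaging equations elsewhere. By the maximum principle this function is zero, so the step is unidirectional. This is the one-vertex version of an observation of Chambers et al.~\cite{CELP} and of Erickson and Lin~\cite{EL}.

Let $\phi_j$ be the affine map that sends $\tau(u_1),\tau(u_j),\tau(v)$ to $Q_j(u_1),Q_j(u_j),Q_j(v)$. Affine maps preserve ties, so by uniqueness
\begin{equation}\label{eq:affine}
Q_j(u_a)=\phi_j(\tau(u_a))\qquad(1\le a\le j).
\end{equation}
The map $\phi_d$ is the identity. Hence the $x$-coordinate of $Q_d$ equals $X$ on $C_{k-1}$ and is harmonic inside $C_{k-1}$. It is therefore the $x$-coordinate of $B_{k-1}$.

\medskip\noindent{\bf The areas.}
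It remains to show that $\det\phi_j$ is substantial. Indeed, by~\eqref{eq:affine} every tied vertex is then braced in $Q_j$, and Lemma~\ref{lem:mirror} completes the proof of Theorem~\ref{th:fan}. For $j=d$ the determinant is $1$. For $j<d$ we use the following lemma.

\begin{lemma}\label{lem:escape}
For $2\le j<d$, the number $[Q_j(u_1),Q_j(u_j),Q_j(v)]$ is substantial.
\end{lemma}
\begin{proof}
For $w\in T_k$, define
\[
\ell(w)=[Q_j(u_1),Q_j(w),Q_j(v)],\qquad m(w)=[B_k(u_j),B_k(w),B_k(v)].
\]
Both functions are harmonic outside $R=C_k\cup\{u_2,\dots,u_{j-1}\}$.

The edge $vu_1$ is a side of the strictly convex integer polygon $B_k(C_k)$, which contains all of $Q_j$. So $\ell\ge0$ everywhere, and $\ell\ge1$ on $C_k\setminus\{u_1,v\}$. By Theorem~\ref{th:floater}, $B_k$ is a drawing. Its edges $vu_1,\dots,vu_d$ appear in this order within an angle smaller than $\pi$, so $m\le0$ on $u_1,\dots,u_j$ and $v$.

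Let $M\ge1$ be a moderate upper bound on $m$. We have shown that $\ell\ge m/M$ on $R$. By the maximum principle this holds everywhere. Since $\ell$ is non-negative and harmonic at $u_j$,
\[
\ell(u_j)\ \ge\ \lambda_{u_ju_{j+1}}\,\ell(u_{j+1})\ \ge\ \lambda_{u_ju_{j+1}}\,m(u_{j+1})/M.
\]
Finally, $m(u_{j+1})=A_f(B_k)$ for the face $f=u_ju_{j+1}v$, and this is substantial by Lemma~\ref{lem:mirror}.
\end{proof}

The estimate for each $Q_j$ uses Lemma~\ref{lem:mirror} only twice, once for $B_k$ and once for $Q_j$. It uses no estimate for any other key drawing. This is why the exponents do not depend on $j$ or $k$.

\section{Converting a Tame Morph to a Grid Morph}\label{sec:grid}

\reminder{th:grid}{\gridthm}

A drawing of good resolution can be rounded to a small grid (see~\cite{Trees}), but rounding destroys unidirectionality. We therefore use a shear to align each step with an axis; Kleist et al.~\cite{Kleist} also combine shears with horizontal and vertical steps.

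\begin{proof}[Proof of Theorem~\ref{th:grid}]
Let $\delta$ be a substantial lower bound on the clearance. Choose a moderate integer $1/\eta$ such that $\eta/\delta$ is below a small absolute constant. Approximate every coordinate of every key drawing within $\eta$ by a multiple of $\eta$, keeping the first and last drawings exact.

Let $(x,y)$ and $(x',y')$ be two consecutive approximations, which we may assume differ. Let $e_w$ be the displacement of vertex $w$ between them, and let $e$ be a displacement of largest maximum norm $\ell$. Then $\ell\ge\eta$. By symmetry, assume that the slope $s$ of $e$ satisfies $|s|\le1$. The vectors $e_w$ are within $O(\eta)$ of a family of parallel vectors, so $\det(e,e_w)=O(\eta\ell)$. Dividing by $\ell$ shows that $y-sx$ and $y'-sx'$ differ by $O(\eta)$ at every vertex.

Round $y-sx$ to multiples of $\eta$, obtaining $\tilde y$, and use the three steps
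\[
(x,y)\to(x,\tilde y)\to(x',\tilde y)\to(x',y').
\]
They are vertical, horizontal and vertical. At every moment, the placement is within $O(\eta)$ of the image of a drawing of the original morph under a shear $(x,y)\mapsto(x,y-tsx)$ with $0\le t\le1$. That image has clearance at least $\delta/2$. By Lemma~\ref{lem:basic}(a), the placement is a drawing of clearance at least $\delta/4$.

Multiply the whole morph by $1/\eta$, and translate it by a moderate integer vector to make all coordinates non-negative. At each end, connect it to the given drawing by performing this transformation on one coordinate at a time. During these four steps, all distances are at least as large as in the given drawings. Each step takes $O(n)$ time to compute.
\end{proof}

\section{A Quadratic Time Bound}\label{sec:time}

By Theorem~\ref{th:grid}, it suffices to approximate the key drawings of Sections~\ref{sec:common}--\ref{sec:fan} to any fixed precision $N^{-O(1)}$. The rings, triangulations, convex drawings, canonical orderings and functions $Y_k$ take $O(n^2)$ time in total. Each key drawing in Part B of Section~\ref{sec:common} takes $O(n)$ time, by evaluating barycentric coordinates from the outside in. As these are convex combinations, rounding errors only add up. It remains to compute the placements $Q_j$.

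List the inner vertices of $T$ in the order in which they become tied, and let a \emph{suffix} be any final segment of this list. Both $Q_2$ and $Q_d$ are harmonic extensions of known values to a suffix. For $2<j<d$, consider the suffix following $u_j$. Let $Q$ be the harmonic extension to it of $B_k$ on $C_k$ and of $\tau$ on $u_2,\dots,u_j$. Let $g$ be the harmonic extension of $0$ on $C_k$ and of $g(u_a)=[\tau(u_1),\tau(u_a),\tau(v)]$ for $2\le a\le j$.

Since $\phi_j$ fixes $\tau(u_1)$ and $\tau(v)$, equation~\eqref{eq:affine} gives $Q_j=Q+g\,\xi$ for a vector $\xi$. We find $\xi$ from the harmonic equation at $u_j$. The function $g$ satisfies the ties, so it is largest at $u_j$ by the maximum principle. Also $g(v)=0$. The coefficient of $\xi$ in that equation is thus at least $\lambda_{u_jv}g(u_j)$, which is substantial.

Let $L$ be the identity matrix minus the matrix of weights $\lambda$, indexed by the inner vertices. Our task is now to solve $O(1)$ systems with matrix $L_{II}$ for each suffix $I$, and all right-hand sides are known in advance. We first count arithmetic operations. The next lemma combines nested dissection~\cite{LRT}, the contraction argument of Gilbert and Tarjan~\cite{GT}, and Strassen's algorithm~\cite{Strassen}.

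\begin{lemma}\label{lem:solve}
For any set $J$ of inner vertices, $O(\sqrt n)$ systems with matrix $L_{JJ}$ can be solved with $O(n^{3/2})$ arithmetic operations in total.
\end{lemma}
\begin{proof}
Start with the components of the graph induced by $J$. From each current component $U$, remove a separator $S_U$ of size $O(\sqrt{|U|})$ that leaves components of size at most $2|U|/3$~\cite{LT}, and recurse. Let $\partial U$ be the set of neighbors of $U$ in $J\setminus U$. It lies in the separators of the ancestors of $U$, so $|\partial U|=O(\sqrt n)$. Perform block elimination on the sets $S_U$, children before parents. When $S_U$ is eliminated, its rows and columns are supported on $S_U\cup\partial U$.

For each power $m$ of $3/2$, consider the class of sets $U$ with $m\le|U|<3m/2$. They are pairwise disjoint, so there are at most $n/m$ of them. The separators of all higher classes have $O(n/\sqrt m)$ vertices in total. Contracting each $U$ in the class gives a planar bipartite graph between these sets and those vertices. Hence $\sum_U|\partial U|=O(n/\sqrt m)$.

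Cut the matrices, including the matrix of right-hand sides, into square blocks of order $\Theta(\sqrt m)$. Elimination and back substitution at $U$ need one inversion, costing $O(m^{3/2})$, and
\[
O\bigl((1+|\partial U|/\sqrt m)\sqrt{n/m}\,\bigr)
\]
block products. With $\gamma=\log_27<3$, each product costs $O(m^{\gamma/2})$. The cost of the class is therefore
\[
O\bigl(n\sqrt m+n^{3/2}m^{(\gamma-3)/2}\bigr).
\]
Both terms sum geometrically over the classes to $O(n^{3/2})$.
\end{proof}

Divide the list into $O(\sqrt n)$ batches of at most $\lceil\sqrt n\rceil$ consecutive vertices. Let $K$ be a batch and $J$ the suffix after it. By Lemma~\ref{lem:solve} and the sparsity of $L$, the Schur complement $L_{KK}-L_{KJ}L_{JJ}^{-1}L_{JK}$ takes $O(n^{3/2})$ operations. Order $K$ backwards. The Schur complements for the suffixes that start in $K$ are then the leading principal submatrices of this matrix. One $LU$-factorization, costing $O(n^{3/2})$, serves all of them.

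Now use Lemma~\ref{lem:solve} to eliminate $J$ from all right-hand sides of the batch. Solve each reduced system with $O(|K|^2)=O(n)$ operations, and use Lemma~\ref{lem:solve} again to recover the values on $J$. Each batch costs $O(n^{3/2})$, so the total is $O(n^2)$.

\smallskip\noindent{\bf Precision.}
Every $L_{II}^{-1}$, for any set $I$ of inner vertices, has moderate entries. To see this, let $\psi(w)=\max_u|p(u)|^2-|p(w)|^2\ge0$, and let $\delta$ be the clearance of $p$. Then
\[
\psi(u)-\sum_w\lambda_{uw}\psi(w)=\sum_w\lambda_{uw}|p(w)-p(u)|^2\ge\delta^2,
\]
so all entries of $L_{II}\psi_I$ are at least $\delta^2$. Since $L_{II}^{-1}$ is non-negative, its row sums are at most $\max\psi/\delta^2$. It follows that all Schur complements, inverses of pivot blocks, reduced right-hand sides and solutions are moderate. This remains true if the systems are perturbed by a sufficiently small amount $N^{-O(1)}$.

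Store all numbers as integer multiples of a unit $\zeta$. Compute matrix products exactly on these integers, and round afterwards. An error in a Schur complement or a reduced right-hand side has the same effect as the same error in the corresponding entry of the original system. An error in inverting a pivot block, in multiplying by that inverse, or in back substitution has the same effect as an error in the corresponding rows that is larger by a moderate factor. By induction over the operations, each elimination therefore solves exactly a system that is perturbed by a sum of polynomially many terms of size $\zeta N^{O(1)}$. Each placement depends on only a constant number of eliminations, so its error is also $\zeta N^{O(1)}$. A fixed negative power of $N$ thus suffices for $\zeta$, and every number fits in $O(1)$ words. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}\label{sec:end}

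We have shown that any two equivalent planar grid drawings can be morphed into each other with straight edges, on a polynomial grid, in a linear number of steps and in quadratic time.

Our proof gives a large exponent $c$, and we have not tried to reduce it. In particular, we do not settle the question of Biedl, Lubiw and Spalding-Jamieson~\cite{BLS} whether drawings on an $O(n)\times O(n)$ grid can always be morphed on an $O(n)\times O(n)$ grid. We also leave open whether the bound $(r/2)^{O(1)}$ in Corollary~\ref{cor:res} can be improved to $r/n^{O(1)}$ while keeping $O(n)$ steps.

\end{document}
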